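\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{{\mathbb S^{d-1}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\varepsilon}
\newcommand{\avg}[1]{\frac1{|#1|}\int_{#1}}
\newcommand{\Step}[1]{\smallskip\noindent{\bf Step #1.}}
\def\Remarks{\medskip\noindent{\bf Remarks: }}

\begin{document}

\title[Spectral methods under an entropy bound]{Stability of spectral methods for the homogeneous Boltzmann equation under an entropy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

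\begin{abstract}
Fourier--Galerkin approximations of the Boltzmann equation do not preserve positivity. Their stability has been known for data with Sobolev regularity and, globally in time, for a truncation radius that is large compared with the period. We prove that the classical and the fast spectral methods are globally stable for every truncation radius and every non-negative datum of finite entropy. The number of modes required depends on the normalized datum only through its entropy. The error decays exponentially in time and has optimal order in the number of modes. The proof rests on a Banach space containing $L^1$ on which the Fourier projections and the collision operator are uniformly bounded. We also show that, if only the mass of the datum is prescribed, the classical method can create a negative mass of order one, however many modes are used.
\end{abstract}

\maketitle
\tableofcontents

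\section{Introduction}

This paper continues the stability analysis of spectral methods for the Boltzmann equation begun by Filbet and Mouhot \cite{FM}. Its purpose is to replace their assumptions on the initial datum by the physical ones, finite mass and entropy, and to remove their restriction on the truncation.

Spectral methods go back to Pareschi and Perthame \cite{PP} and Pareschi and Russo \cite{PR}; a fast version is due to Mouhot and Pareschi \cite{MP}. One periodizes the distribution function on a box $[-L,L]^d$, discards the collisions of size larger than some radius $R$, and projects the equation on trigonometric polynomials of degree $N$. The projection creates negative values, so that conservation of mass no longer controls any norm. Positive filters avoid this difficulty at the cost of spectral accuracy \cite{PR2}.

For the unfiltered method, global stability and convergence were proved in \cite{FM} for data in $H^k$, $k>d/2$, when $N$ exceeds a threshold depending on the $H^k$ norm. The long time part of that proof uses $R\ge\sqrt2L$, whereas the dealiasing rule of \cite{PR} gives $R<L$. Hu, Qi and Yang \cite{HQY} treated $R\le L$ and data in $H^1$ on a bounded time interval, with a threshold depending on its length. These arguments have been adapted to equilibrium and moment preserving schemes \cite{PRe1,PRe2} and to equations with uncertainties \cite{LQ}. The error due to the truncation of the velocity space is a separate question, studied for other schemes by Alonso, Gamba and Tharkabhushanam \cite{AGT} and by Gui, He and Liu \cite{GHL}. As in \cite{FM,HQY}, we keep $L$ and $R$ fixed and compare the numerical solution $f_N$ with the solution $f$ of the periodized equation.

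Our main results are Theorem~\ref{th:gen}, on general perturbations, and Theorem~\ref{th:ent}, on spectral methods. The latter implies that for any $R>0$, any normalized datum with entropy at most $H_0$ and any $N\ge N_0(H_0)$, the solution $f_N$ is global and
\[
\sup_{U\ \rm convex}\Big|\int_U\big(f_N(t)-f(t)\big)\,dv\Big|\le\frac{C(H_0)}{\log N}\,e^{-\lambda t},\qquad t\ge0 .
\]
Here $\lambda$ is any rate below the spectral gap, and the order $1/\log N$ is optimal. For data in $H^s$ the error in $H^r$, $0\le r<s$, is $O(N^{r-s}e^{-\lambda t})$.

The proofs in \cite{FM,HQY} rely on a bound for $\|f_N\|_{L^1}$. Under an entropy bound no such estimate holds, even at $t=0$. We therefore proceed as follows:
\begin{itemize}
\item we construct an algebra $Y$ of bounded functions, containing the indicators of convex sets, on which the Fourier projections are uniformly bounded;
\item we show that the collision operator is bounded for the dual norm, which defines a space $X\supset L^1$;
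\item we prove that the periodized equation relaxes exponentially for every $R$, by applying the linearized spectral gap to $\log f$;
\item we estimate the error on the whole half-line by one application of Gronwall's lemma.
\end{itemize}
Viewing the scheme as a mass preserving perturbation, and using the attraction of the constant state for large times, are ideas of \cite{FM}.

Section~\ref{s2} recalls the equation and Section~\ref{s3} states the general results. Section~\ref{s4} contains the analysis in $X$ and the stability on bounded time intervals. Section~\ref{s5} deals with large times. In Section~\ref{s6} we apply the results to spectral methods and discuss their optimality.

\section{The Boltzmann equation}\label{s2}

Let $d\ge2$. For a relative velocity $q=|q|\hat q\in\R^d$ and $\sigma\in\Sp$, set
\[
y=\tfrac12(q-|q|\sigma),\qquad z=\tfrac12(q+|q|\sigma),\qquad\cos\theta=\hat q\cdot\sigma ,
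\]
so that $y+z=q$ and $y\cdot z=0$. The spatially homogeneous Boltzmann equation is
\[
\partial_tf(v)=\int_{\R^d\times\Sp}B\,\big[f(v+y)f(v+z)-f(v)f(v+y+z)\big]\,dq\,d\sigma .
\]
We take $B=\Phi(|q|)\,b(\cos\theta)$, where $\Phi$ is continuous and locally of bounded variation on $[0,\infty)$ and positive on $(0,\infty)$, and where
\begin{equation}\label{cutoff}
b\ge0,\qquad0<\int_0^\pi b(\cos\theta)\sin^{d-2}\theta\,d\theta<\infty .
\end{equation}
Replacing $b$ by its even part does not change the equation, so we suppose $b$ even. Whenever the space $X$ is involved we also assume that
\begin{equation}\label{bv}
b\ \text{has bounded variation on }[-1,1].
\end{equation}
All these assumptions hold for $B=|q|^\gamma$, $\gamma\ge0$, in particular for hard spheres and pseudo-Maxwell molecules, and for $B=(1+|q|)^\gamma$, $\gamma<0$.

\section{Formulation of the general stability result}\label{s3}

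\subsection{The truncated equation}
After rescaling, $L=\pi$ and the datum has mean one. Integrals, convolutions and the norms $\|\cdot\|_p$ on $\T^d=\R^d/2\pi\Z^d$ refer to the normalized Lebesgue measure. A \emph{density} is a function $0\le f\in L^1(\T^d)$ with $\int f=1$. Its entropy is $H(f)=\int f\log f\in[0,\infty]$. We write $\PP_N$ for the trigonometric polynomials of degree at most $N\ge1$ in each variable, and $\cP_N$ for the orthogonal projection on $\PP_N$.

Fix any $R>0$. The classical method keeps the collisions with $|y+z|\le R$, and the fast method those with $\max(|y|,|z|)\le R$. Let $\one_R$ be the indicator of either set, and let $\mu$ be the image of $B\,\one_R\,dq\,d\sigma$ in the variables $(y,z)$. This measure has finite mass $\nu$. It is invariant under rotations, under $(y,z)\mapsto(z,y)$, and under $(y,z)\mapsto(-y,z)$, which exchanges $\hat q$ and $\sigma$. The laws of $y$, $z$ and $y+z$ under $\mu$ are absolutely continuous. Set
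\begin{gather*}
Q^+(f,g)(v)=\int f(v+y)g(v+z)\,d\mu,\qquad K*g(v)=\int g(v+y+z)\,d\mu,\\
Q(f,g)=Q^+(f,g)-\tfrac12\big(f\,K*g+g\,K*f\big).
\end{gather*}
Here $K\ge0$ is a bounded even function on $\T^d$, and $Q$ is symmetric. The symmetries of $\mu$ give
\begin{equation}\label{weak}
\int Q^+(f,g)\,\phi\,dv=\iint f(v)\,g(v+y+z)\,\phi(v+y)\,d\mu\,dv,
\end{equation}
whence $\int Q(f,g)=0$. The periodized equation is
\begin{equation}\label{eq}
\partial_tf=Q(f,f),\qquad f(0)=f_0 .
\end{equation}
Its linearization $\cL u=2Q(1,u)$ at the equilibrium $1$ satisfies
\[
\cL e^{ik\cdot v}=-a_ke^{ik\cdot v},\qquad a_k=\int(1-\cos k\cdot y)(1-\cos k\cdot z)\,d\mu .
\]
By absolute continuity, $a_k>0$ for $k\ne0$ and $a_k\to\nu$ as $|k|\to\infty$. Thus the spectral gap $\lambda_*=\inf_{k\ne0}a_k$ lies in $(0,\nu]$. We fix $\lambda\in(0,\lambda_*)$; the value $\lambda=\lambda_*$ is also allowed if $\lambda_*<\nu$. Constants may depend on $d$, $B$, the truncation, $\lambda$ and the function space without mention. We do not compute them.

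\subsection{A space adapted to both operators}
Let $\delta_{i,h}\phi(v)=\phi(v+he_i)-\phi(v)$. For $\ell\in(0,\pi]^d$ put
\[
[\phi]_\ell=\sup_I\Big(\avg I|\phi|^2\Big)^{1/2},
\]
where $I$ runs over the translates of $\prod_k[0,\ell_k]$ in $\R^d$. Define
\[
a=\frac1{24},\quad\beta=\frac{a}{32d},\quad\alpha=a+d\beta,\qquad
w_i(\ell)=\big(\min_k\ell_k\big)^{-a}\prod_{k=1}^d\min(\ell_i,\ell_k)^{-\beta}.
\]
Let $Y$ be the space of $\phi\in L^\infty(\T^d)$ such that
\[
\|\phi\|_Y=\|\phi\|_\infty+\sup_{i,\ h>0,\ \ell}\ \frac{[\delta_{i,h}\phi]_\ell}{h^\alpha w_i(\ell)}<\infty ,
\]
and let $X$ be the completion of $L^1(\T^d)$ for the norm
\[
\|f\|_X=\sup\Big\{\Big|\int f\phi\Big|:\ \|\phi\|_Y\le1\Big\}.
\]
The product rule for differences gives $\|\phi\psi\|_Y\le\|\phi\|_Y\|\psi\|_Y$. Convolution with a finite measure is bounded on $Y$ and on $X$ by the total variation of the measure. Moreover
\begin{equation}\label{w1}
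w_i(\ell)\ge(\min_k\ell_k)^{-a}\ell_i^{-d\beta}\ge\ell_i^{-\alpha}.
\end{equation}
If $\phi$ is bounded and has uniformly bounded variation, over a period, on the lines parallel to the axes, then $[\delta_{i,h}\phi]_\ell^2\le C\min(1,h/\ell_i)$. Hence $\phi\in Y$ by \eqref{w1}. So the norm of $X$ controls all moments on $[-\pi,\pi]^d$, and
\begin{equation}\label{convex}
c\sup_{U\subset[-\pi,\pi]^d\ \rm convex}\Big|\int_Uf\Big|\le\|f\|_X\le\|f\|_1 .
\end{equation}

\begin{theorem}\label{th:X}
Assume \eqref{bv}. There is a constant $C$ such that, for all $N$,
\begin{itemize}
\item[$(i)$] $\|\cP_Nf\|_X\le C\|f\|_X$ and $\|f-\cP_Nf\|_X\le CN^{-\alpha}\|f\|_2$;
\item[$(ii)$] $\|Q(f,g)\|_X\le C\|f\|_X\|g\|_X$.
\end{itemize}
\end{theorem}

\subsection{Balanced perturbations}
Let $E$ be one of the spaces $X$, $L^p$ ($1\le p<\infty$) or $H^s$ ($s\ge0$), and consider
\begin{equation}\label{pert}
\partial_tf_\var=Q(f_\var,f_\var)+P_\var(f_\var),\qquad f_\var(0)=f_{0,\var}.
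\end{equation}
Adapting a notion of \cite{FM}, we call a family of maps $P_\var:E\to E$ a \emph{balanced perturbation} if it is Lipschitz on bounded sets uniformly in $\var$, if $\int P_\var(g)=0$ for all $g$, and if $P_\var(g)\to0$ as $\var\to0$ for each trigonometric polynomial $g$. For large times we use one of two further conditions.
\begin{itemize}
\item[(S)] For each $\delta>0$ there is $\delta'>0$, independent of $\var$, such that the solutions of \eqref{pert} of mean one which start within distance $\delta'$ of $1$ are global, stay within distance $\delta$ of $1$, and tend to $1$.
\item[(Q)] $P_\var(1)=0$ and $\|P_\var(f)-P_\var(g)\|_E\le C_P(\|f-1\|_E+\|g-1\|_E)\|f-g\|_E$.
\end{itemize}
The first is the local stability used in \cite{FM}. The second holds for spectral methods.

\begin{theorem}\label{th:gen}
Let $R>0$ be arbitrary, let $f_0\in E$ be a density, and let $f$ solve \eqref{eq}. Let $(P_\var)$ be a balanced perturbation, and let $f_{0,\var}\to f_0$ in $E$ with $\int f_{0,\var}=1$.
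\begin{itemize}
\item[$(i)$] For each $T$ and small $\var$, equation \eqref{pert} has a unique solution in $C([0,T];E)$, and $f_\var\to f$ in this space.
\end{itemize}
Assume further either that $H(f_0)<\infty$, or that $b$ is bounded and $\inf K>0$. Then:
\begin{itemize}
\item[$(ii)$] $\|f(t)-1\|_E\le Ce^{-\lambda t}$ for all $t\ge0$.
\item[$(iii)$] Under {\rm(S)}, for small $\var$ the solution $f_\var$ is global and tends to $1$ as $t\to\infty$. Moreover $\sup_{t\ge0}\|f_\var(t)-f(t)\|_E\to0$.
\item[$(iv)$] Under {\rm(Q)}, the consistency error
\[
\eta_\var=\|f_{0,\var}-f_0\|_E+\int_0^\infty e^{\lambda t}\|P_\var(f(t))\|_E\,dt
\]
tends to $0$. There is $\eta_*>0$ such that, whenever $\eta_\var\le\eta_*$, the solution $f_\var$ is global and $\|f_\var(t)-f(t)\|_E\le C\eta_\var e^{-\lambda t}$.
\end{itemize}
In $(iv)$, the constants $C$ and $\eta_*$ depend on the perturbation only through $C_P$. When $H(f_0)<\infty$, the constants depend on $f_0$ only through an upper bound for $H(f_0)$ if $E$ is $X$ or $L^1$, and for $\|f_0\|_E$ otherwise.
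\end{theorem}

\Remarks
1. The entropy is automatically finite if $f_0\in L^p$, $p>1$. The condition $\inf K>0$ holds if $R>\max(2,\sqrt d)\,L$, since every point of the torus then has a representative $q$ with $c\le|q|\le R$. For such $R$ all densities are covered.

2. One case remains open: for a density of infinite entropy and $\inf K=0$ we obtain only $(i)$. What is missing there is the convergence to equilibrium of the unperturbed equation.

\section{Stability on bounded time intervals}\label{s4}

\subsection{Preliminary estimates}
The following bounds are of a classical type, see \cite{MV}. Put
\[
\tilde Q(g,f)(v)=2\int_{|y|\le|z|}\big[f(v+y)g(v+z)-f(v)g(v+y+z)\big]\,d\mu .
\]
By the symmetries of $\mu$, $Q$ is the symmetrization of $\tilde Q$, and $\int\tilde Q(g,f)=0$.

\begin{lemma}\label{l:Lp}
For $1\le p\le\infty$ and $s\ge0$,
\[
\|\tilde Q(g,f)\|_p\le C\|g\|_1\|f\|_p,\qquad
\|Q(f,g)\|_{H^s}\le C\big(\|f\|_2\|g\|_{H^s}+\|f\|_{H^s}\|g\|_2\big).
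\]
If $b$ is bounded, then also $\|Q^+(f,g)\|_{3/2}\le C\|f\|_{3/2}\|g\|_1$.
\end{lemma}

\begin{proof}
Bound $\Phi\one_R$ by $C\one_{|q|\le\sqrt2R}$ and fix $\theta$. By rotation invariance, $z-y$ is then distributed like $q$, and $z$ like $q\cos(\theta/2)$. So the corresponding part of $f\mapsto Q^+(f,g)$ has norm at most $C\|g\|_1$ on $L^1$ and $C\cos^{-d}(\theta/2)\|g\|_1$ on $L^\infty$. Interpolate and integrate against $b(\cos\theta)\sin^{d-2}\theta\,d\theta$. For $\tilde Q$ only $\theta\le\pi/2$ occurs, and the loss term is controlled by $\|K\|_\infty$. For the last assertion, $\cos^{-d/3}(\theta/2)\sin^{d-2}\theta$ is integrable on $(0,\pi)$.

For $s>0$ let $f_j=\cP_{2^j}f$, $f_{-1}=0$, and likewise for $g$. Then $Q(f,g)=\sum_{j\ge0}G_j$, where
\[
G_j=Q(f_j-f_{j-1},g_j)+Q(f_{j-1},g_j-g_{j-1})\in\PP_{2^{j+1}} .
\]
Since $s>0$, we have $\|\sum G_j\|_{H^s}^2\le C\sum4^{js}\|G_j\|_2^2$, and the $L^2$ estimate concludes the proof.
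\end{proof}

Consequently \eqref{eq} has a unique global solution in $C^1([0,\infty);L^1)$ for each density $f_0$, and $f(t)$ is a density. As in \cite{Ar}, positivity follows by iteration from the form
\[
\partial_tf+\|K\|_\infty f=Q^+(f,f)+f\,(\|K\|_\infty-K)*f .
\]
The flow $S_t$ is $e^{Ct}$-Lipschitz in $L^1$ on densities. By Lemma~\ref{l:Lp} it preserves $L^p$ and $H^s$, and $\|S_tf_0\|_p\le e^{Ct}\|f_0\|_p$.

\subsection{The Fourier projections}
Rectangular Fourier sums of functions of bounded variation in each variable were studied by Goginava and Sahakian \cite{GS}. We need more than pointwise control of the sums: they must remain in a fixed algebra. The weights $w_i$ are designed for this purpose.

\begin{lemma}\label{l:proj}
We have $\|\cP_N\phi\|_Y\le C\|\phi\|_Y$, with $C$ independent of $N$.
\end{lemma}

\begin{proof}
Set $M=N+\frac12$ and $h_0=\pi/M$.

\Step1 Let $\chi\in C_c^\infty(-\frac32,\frac32)$ be even and equal to $1$ on $[-1,1]$, and let $V$ be the Fourier multiplier $\prod_j\chi(k_j/M)$. Its kernel is bounded in $L^1$, so $V$ is uniformly bounded on $Y$. Its range lies in the space $\mathbb V$ of trigonometric polynomials of degree at most $3M/2$ in each variable. For $u\in\mathbb V$ and $h\le h_0$,
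\begin{equation}\label{bern}
\|u\|_\infty\le C[u]_{(h_0,\dots,h_0)},\qquad[\delta_{i,h}u]_\ell\le C\frac h{h_0}[\delta_{i,h_0}u]_\ell .
\end{equation}
The first bound holds because $u$ is reproduced by a Schwartz kernel at scale $h_0$. For the second, take $\tilde\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-\frac32,\frac32]$. One passes from $\delta_{i,h_0}u$ to $\delta_{i,h}u$ by the multiplier $\tilde\chi(\xi)(e^{\mathrm i\pi\xi h/h_0}-1)/(e^{\mathrm i\pi\xi}-1)$, with $\xi=k_i/M$. It is $O(h/h_0)$ in $C^2$, so its kernel is $O(h/h_0)$ in $L^1$.

Let $D(x)=\sin(Mx)/(2\pi\sin(x/2))$ on $[-\pi,\pi]$, extended by zero, and let $*_j$ denote convolution on $\R$ in the $j$-th variable. Then $\cP_N\phi=D*_1\cdots D*_dV\phi$. It therefore suffices to show that $\|D*_j\phi\|_Y\le C$ when $\phi\in\mathbb V$ and $\|\phi\|_Y\le1$.

\Step2 For $h_0\le r\le\pi$ let $D_{\le r}=D\one_{|x|\le r}$ and $D_r=D\one_{r<|x|\le2r}$. Write $\ell^r$ for $\ell$ with $\ell_j$ replaced by $r$. Since $|D_r|\le C/r$, the Cauchy--Schwarz inequality gives, for any $u$ and $\ell$,
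\begin{equation}\label{size}
[D_r*_ju]_\ell\le C[u]_{\ell^r}.
\end{equation}
Also $D_r$ is $\sin(Mx)$ times a function of total variation $O(1/r)$, so that $\|D_r+D_r(\cdot+h_0)\|_{L^1(\R)}\le Ch_0/r$. Writing $2\phi=(\phi+\phi(\cdot+h_0e_j))-\delta_{j,h_0}\phi$ and using \eqref{size} and \eqref{w1}, we get
\begin{equation}\label{osc}
[D_r*_j\phi]_\ell\le Ch_0/r+Ch_0^\alpha w_j(\ell^r)\le Ch_0^\alpha w_j(\ell^r).
\end{equation}
With $\ell=(h_0,\dots,h_0)$, this and \eqref{bern} give
\begin{equation}\label{tail}
\|D_r*_j\phi\|_\infty\le C(h_0/r)^\beta .
\end{equation}
As $D_{\le h_0}$ is bounded in $L^1$, summing over $r=2^nh_0$ yields $\|D*_j\phi\|_\infty\le C$.

\Step3 Fix $i$ (possibly equal to $j$), $\ell$ and $h\ge h_0$, and set $r_0=\max(\ell_j,h_0)$. We have $[D_{\le r_0}*_ju]_\ell\le C[u]_\ell$ for all $u$. If $r_0=h_0$, this follows from the $L^1$ bound. If $r_0=\ell_j$, it holds because the kernel is supported in $[-\ell_j,\ell_j]$ and has a uniformly bounded Fourier transform on $\R$, the sine integral being bounded. We apply this to $u=\delta_{i,h}\phi$.

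For the remaining pieces $r=2^nr_0<\pi$, estimates \eqref{size} and \eqref{osc} give
\[
[\delta_{i,h}D_r*_j\phi]_\ell\le Ch^\alpha\min(w_i,w_j)(\ell^r).
\]
Now
\[
\min(w_i,w_j)(\ell)=(\min_k\ell_k)^{-a}\prod_k\min\big(\max(\ell_i,\ell_j),\ell_k\big)^{-\beta}.
\]
The factor $k=j$ is $\ell_j^{-\beta}$, and all the other factors are non-increasing in $\ell_j$. Hence $\min(w_i,w_j)(\ell^r)\le(\ell_j/r)^\beta w_i(\ell)$ for $r\ge\ell_j$. Summing the geometric series, we obtain
\[
[\delta_{i,h}D*_j\phi]_\ell\le Ch^\alpha w_i(\ell),\qquad h\ge h_0 .
\]
By \eqref{bern} and $\alpha<1$, the same bound holds for $h<h_0$.
\end{proof}

\subsection{The collision operator}
Let $\|\phi\|_Y\le1$, and choose a Borel representative with $|\phi|\le1$. The change of variables $\sigma=\hat q-2(\hat q\cdot\omega)\omega$ gives $y=(q\cdot\omega)\omega$ and
\begin{gather*}
T_\phi(q):=\int_\Sp B\,\one_R\,\phi(y)\,d\sigma=\int_\Sp\cB(q,\omega)\,\phi\big((q\cdot\omega)\omega\big)\,d\omega,\\
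\cB(q,\omega)=2^{d-2}|\hat q\cdot\omega|^{d-2}\,\Phi(|q|)\,b\big(1-2(\hat q\cdot\omega)^2\big)\,\one_R .
\end{gather*}
We set both functions equal to $0$ at $q=0$. For fixed $\omega$, the truncation restricts $q$ to a ball or a cylinder. Along any line, $|q|$ and $(\hat q\cdot\omega)^2$ have a bounded number of intervals of monotonicity. By \eqref{bv}, therefore,
\begin{equation}\label{Bvar}
\cB(\cdot,\omega)\text{ and its variation on any line are bounded, uniformly in }\omega .
\end{equation}
The first estimate below is a local form of the regularizing property of the gain term, due to Lions \cite{Li} and related to the Radon transform by Wennberg \cite{We}. The second one uses the regularity of $\phi$.

\begin{lemma}\label{l:T}
Let $0<h\le r\le\pi$. For any cube $I$ of side $r$ parallel to the axes and any $q_0\in\R^d$,
\[
\avg I|\delta_{i,h}T_\phi|\le C\Big(\frac hr\Big)^{1/3},\qquad
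\frac1r\int_0^r|\delta_{i,h}T_\phi(q_0+te_i)|\,dt\le C\Big(\frac hr\Big)^{a/4}.
\]
\end{lemma}

\begin{proof}
\Step1 Divide $I$ into cubes $I'$ of side $s=r/\lfloor(r/h)^{1/3}\rfloor\ge h$. On $I'\cup(I'+he_i)$ replace $\cB(q,\omega)$ by its mean $\cB_{I'}(\omega)$ over $I'$. By \eqref{Bvar},
\[
\avg I|\cB(q+u,\omega)-\cB(q,\omega)|\,dq\le C|u|/r ,
\]
so this changes the first average of the lemma by $O(s/r)$. On $I'\cup(I'+he_i)$ the modified function equals $U(q)=\int F(\omega,q\cdot\omega)\,d\omega$, where $F(\omega,t)$ is $\cB_{I'}(\omega)\phi(t\omega)$ restricted to an interval in $t$ of length $O(s)$.

Split $F$, and accordingly $U=U^\flat+U^\sharp$, into the frequencies $|\tau|\le1/s$ and $|\tau|>1/s$ dual to $t$. Since $|\hat F|\le Cs$, we have $|\nabla U^\flat|\le C/s$. Plancherel's theorem in the polar coordinates $\xi=\tau\omega$ gives
\[
\int_{\R^d}|\delta_{i,h}U^\sharp|^2\le C\iint_{|\tau|>1/s}\min(1,h|\tau|)^2|\tau|^{1-d}|\hat F|^2\,d\tau\,d\omega\le Chs^{d-2}\|F\|_{L^2}^2\le Chs^{d-1}.
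\]
Thus the mean of $|\delta_{i,h}U|$ over $I'$ is $O((h/s)^{1/2})$. Both $s/r$ and $(h/s)^{1/2}$ are $O((h/r)^{1/3})$, which proves the first estimate.

\Step2 Let $G(y)$ be the mean of $|\phi(y+u)-\phi(y)|$ over $|u|\le2h$. Then $G\le2$, and by the definition of $Y$ the mean of $G$ on any cube of side $s\le\pi$ is $O((h/s)^a)$. Averaging over the ball $B(y_1,h)$ shows that
\[
|\phi(y_1)-\phi(y_2)|\le C\big(G(y_1)+G(y_2)\big)\qquad\text{if }|y_1-y_2|\le h .
\]
With \eqref{Bvar}, the second average of the lemma is therefore at most
\[
C\frac hr+\frac Cr\int_\Sp\int_0^{2r}G\big((q_0\cdot\omega+t\omega_i)\omega\big)\,dt\,d\omega .
\]
The set $|\omega_i|\le(h/r)^{a/4}$ contributes $O((h/r)^{a/4})$. On its complement we take $\tau=q_0\cdot\omega+t\omega_i$ as a variable. It then suffices to prove that
\begin{equation}\label{J}
J:=\frac1r\iint_{|\tau-q_0\cdot\omega|\le2r}G(\tau\omega)\,d\tau\,d\omega\le C\Big(\frac hr\Big)^{a/2}.
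\end{equation}

\Step3 Let $\eta=(h/r)^{1/2}$ and $m=\max(r,|q_0|)$. The region $|\tau|\le\eta m$ contributes $O(\eta^{1/2})$ to $J$. This is clear if $m=r$. If $m=|q_0|$, then for fixed $\tau-q_0\cdot\omega$ the number $\hat q_0\cdot\omega$ is confined to an interval of length $2\eta$, so $\omega$ lies in a set of measure $O(\eta^{1/2})$.

With $\rho(y)=|y|-q_0\cdot y/|y|$, the rest of $J$ equals
\[
\frac2r\int_\Omega G(y)|y|^{1-d}\,dy,\qquad\Omega=\{|\rho|\le2r,\ |y|>\eta m\}.
\]
Consider the cubes of a grid, of diameter $\eta r/2$, which meet $\Omega$. On each of them $|y|\ge\eta m/2$, and $|y|$ varies by a factor at most $2$. Hence $|\nabla\rho|\le3/\eta$ and $|\rho|\le4r$ there. Using the mean of $G$ on each cube, we bound the last integral by
\[
C\Big(\frac h{\eta r}\Big)^a\,\frac1r\int_{|\rho|\le4r}|y|^{1-d}\,dy\le C\eta^a .
\]
This proves \eqref{J}.
\end{proof}

These estimates give twice the exponents required in $Y$. This margin allows us to pass from regularity in each variable to a bilinear bound.

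\begin{lemma}\label{l:ker}
Let $\Psi$ be a symmetric Borel function on $\T^d\times\T^d$ such that $|\Psi|\le1$ and $[\delta_{i,h}\Psi(v,\cdot)]_\ell\le(h^\alpha w_i(\ell))^2$ for all $v,i,h,\ell$. Then for $g\in L^1$ the function $G(v)=\int\Psi(v,v_*)g(v_*)\,dv_*$ satisfies $\|G\|_Y\le7\|g\|_X$.
\end{lemma}

\begin{proof}
Write $W=h^\alpha w_i(\ell)$. Since $\min(2,W^2)\le2W$, we have $\|\Psi(v,\cdot)\|_Y\le3$, and so $|G|\le3\|g\|_X$. Let $I$ be a box with sides $\ell$, and let $\avg I|\zeta|^2\le1$. Then
\[
\avg I\zeta\,\delta_{i,h}G=\int g\psi,\qquad\psi(v_*)=\avg I\zeta(v)\big(\Psi(v+he_i,v_*)-\Psi(v,v_*)\big)\,dv .
\]
By symmetry, $|\psi|\le\min(2,W^2)$. Let $W'=h'^\alpha w_j(\ell')$. The bound on $|\psi|$, and Minkowski's inequality with the hypothesis, give
\[
[\delta_{j,h'}\psi]_{\ell'}\le2\min(W^2,W'^2)\le2WW' .
\]
Thus $\|\psi\|_Y\le4W$. Taking the supremum over $\zeta$ and $I$ gives $[\delta_{i,h}G]_\ell\le4W\|g\|_X$.
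\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:X}]
By density we may take $f,g\in L^1$. The first bound in $(i)$ is dual to Lemma~\ref{l:proj}. Let $\|\phi\|_Y\le1$. Then $\|\delta_{i,h}\phi\|_2^2\le Ch^{2\alpha}$. Averaging over $0<h<2/N$ and using Parseval's identity gives $\|\phi-\cP_N\phi\|_2\le CN^{-\alpha}$, and the second bound follows by duality.

By \eqref{weak},
\begin{equation}\label{Psi}
\int Q^+(f,g)\phi=\iint f(v)g(v_*)\Psi_\phi\,dv\,dv_*,\quad
\Psi_\phi(v,v_*)=(2\pi)^d\sum_{n\in\Z^d}T_{\phi(v+\cdot)}(v_*-v+2\pi n).
\end{equation}
The function $\Psi_\phi$ is bounded, and it is symmetric because $b$ is even. Locally the sum has a bounded number of terms. Cover a box either by cubes of side $\min_k\ell_k$ or by segments of length $\ell_i$. With $x_1=h/\min_k\ell_k$ and $x_2=h/\ell_i$, Lemma~\ref{l:T} and \eqref{w1} give
\[
[\delta_{i,h}\Psi_\phi(v,\cdot)]_\ell^2\le C\min\big(1,x_1^{1/3},x_2^{a/4}\big)\le Cx_1^{1/6}x_2^{a/8}=C\big(x_1^ax_2^{d\beta}\big)^4\le C\big(h^\alpha w_i(\ell)\big)^4 .
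\]
Lemma~\ref{l:ker} now yields $|\int Q^+(f,g)\phi|\le C\|f\|_X\|g\|_X$. Since $\Psi_1(v,v_*)=K(v-v_*)$, it also yields $\|K*g\|_Y\le C\|g\|_X$. As $Y$ is an algebra, $|\int f\,(K*g)\,\phi|\le C\|f\|_X\|g\|_X$. This proves $(ii)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gen} $(i)$}
By Theorem~\ref{th:X} and Lemma~\ref{l:Lp}, $Q$ is a bounded bilinear map on $E$. So \eqref{pert} has a unique maximal solution, which continues as long as it is bounded. Trigonometric polynomials are dense in $E$ and the $P_\var$ are equicontinuous, so $P_\var\to0$ uniformly on the compact set $f([0,T])$. As long as $g=f_\var-f$ satisfies $\|g\|_E\le1$, we have for $t\le T$
\[
\|g(t)\|_E\le\|g(0)\|_E+\int_0^T\|P_\var(f(s))\|_E\,ds+C\int_0^t\|g(s)\|_E\,ds .
\]
Gronwall's lemma and a continuity argument conclude the proof. \qed

\section{Asymptotic behavior and stability for all times}\label{s5}

\subsection{The neighborhood of the equilibrium}

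\begin{lemma}\label{l:lin}
If $\int u=0$, then $\|e^{t\cL}u\|_E\le C_0e^{-\lambda t}\|u\|_E$. Moreover, there is $\delta_0>0$ such that every density with $\|f_0-1\|_1\le\delta_0$ satisfies $\|S_tf_0-1\|_1\le Ce^{-\lambda t}$.
\end{lemma}

\begin{proof}
We have $\cL u=\Gamma*u-\nu u$ with $\Gamma\in L^1$. Choose $n$ and $\Gamma_0\in\PP_n$ with $\|\Gamma-\Gamma_0\|_1\le\nu-\lambda$. On the range of $\mathrm{Id}-\cP_n$ we may replace $\Gamma$ by $\Gamma-\Gamma_0$, so $e^{t\cL}$ has norm at most $e^{-\lambda t}$ there. The finitely many remaining modes $k\neq0$ decay at the rates $a_k\ge\lambda$.

The function $u=f-1$ solves $\partial_tu=\cL u+Q(u,u)$. Hence $Z(t)=e^{\lambda t}\|u(t)\|_1$ satisfies $Z(t)\le C_0Z(0)+C\int_0^te^{-\lambda s}Z(s)^2\,ds$, and it stays bounded if $Z(0)$ is small.
\end{proof}

\subsection{A lower bound for any truncation radius}
The entropy production is
\[
\mathcal D(f)=\frac14\iint(F'-F)\log\frac{F'}F\,d\mu\,dv,\qquad F'=f(v+y)f(v+z),\quad F=f(v)f(v+y+z).
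\]
If $H(f_0)\le H_0$, then for all $t\ge0$ and $A>1$
\begin{equation}\label{Hth}
H(f(t))\le H_0,\qquad\int_0^\infty\mathcal D(f(s))\,ds\le H_0,\qquad\|(f(t)-A)_+\|_1\le\frac{H_0+1}{\log A}.
\end{equation}
Indeed, if $f_0$ is bounded above and away from zero, so is $f$ on bounded time intervals, and $\frac d{dt}H(f)=-\mathcal D(f)$. The general case follows by truncating $f_0$ and using Fatou's lemma. The third bound is a consequence of the first.

The next proof follows the spreading method of Pulvirenti and Wennberg \cite{PW}, also used in \cite{FM}. It needs only arbitrarily small collisions.

\begin{lemma}\label{l:low}
There is $\kappa=\kappa(H_0)>0$ such that $f(t)\ge\kappa$ almost everywhere for $t\ge1$.
\end{lemma}

\begin{proof}
All constants in this proof depend on $f_0$ only through $H_0$. By \eqref{Hth} it suffices to take $t=1$. If $f(s)\ge g\ge0$, Duhamel's formula gives
\[
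f(s+\tau)\ge\tau e^{-2\|K\|_\infty\tau}Q^+(g,g).
\]
Choose $A$ so that $g_0=\min(f_0,A)$ has $\int g_0\ge\frac12$, and set $g_{n+1}=Q^+(g_n,g_n)$. It is enough to prove $g_n\ge c>0$ for some $n=n(H_0)$, and then to take $\tau=1/n$.

\Step1 Some cube of diameter at most $\min(R,1)$ carries a $g_0$-mass at least $c$. Pairs of points at distance less than $\delta$ have $g_0\otimes g_0$-measure $O(A\delta^d)$, and $K(q)\ge c(\delta)$ for $\delta\le|q|\le R$. Hence $\int g_1=\int g_0\,K*g_0\ge4c_1>0$. Since $g_1\le\nu A^2$, the set $\{g_1\ge2c_1\}$ has measure at least $c_2>0$.

As in \cite{BD}, write $g_1=\int F_q*\varsigma_q\,dq$ by means of \eqref{weak}. Here $F_q(v)=g_0(v-q/2)g_0(v+q/2)$, and $\varsigma_q$ is the image of $B\one_R\,d\sigma$ under $\sigma\mapsto|q|\sigma/2$. The Fourier transform of a measure with an integrable density on a sphere vanishes at infinity. By dominated convergence,
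\[
\|g_1-\cP_ng_1\|_2\le A^2\int\sup_{|\xi|>n}|\hat\varsigma_q(\xi)|\,dq\longrightarrow0 .
\]
Thus $\sup_{|u|\le2r}\|g_1(\cdot+u)-g_1\|_1\le\varpi(r)$, where $\varpi(r)\to0$ as $r\to0$ and $\varpi$ depends only on $H_0$.

\Step2 Let $S=\{g_1\ge c_1\}$. By averaging over $v_0\in\{g_1\ge2c_1\}$, we find for each $r$ a ball $B(v_0,2r)$ in which the complement of $S$ has proportion at most $\varpi(r)/(c_1c_2)$.

Let $\mu_r$ be the probability measure in $(y,z)$ obtained by normalizing $b\,\one_{r/2\le|q|\le r}\,dq\,d\sigma$. For $r\le R$ we have $\mu\ge c(r)\mu_r$. The $\mu_r$ are dilates of a single measure with absolutely continuous marginals. We can therefore fix $r=r(H_0)$ so small that, for all $v\in B(v_0,r)$, each of the events $v+y\notin S$ and $v+z\notin S$ has $\mu_r$-measure at most $\frac14$. Then $g_2\ge c(r)c_1^2/2$ on $B(v_0,r)$.

\Step3 We now work in $\R^d$ with open balls $B_\rho=B(0,\rho)$. The function $Q^+(\one_{B_r},\one_{B_r})$ is lower semicontinuous, and it is positive in $B_r$. It is also positive when $|v|=r$. Indeed, $v+y$ and $v+z$ lie in $B_r$ if $y$ and $z$ have length less than $r$ and make angles less than $\pi/3$ with $-v$, and such pairs have positive $\mu$-measure. So the function is at least $c$ on $B_{r+\delta}$, for some $c,\delta>0$.

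For $\rho\ge r$, each point of $B_{\rho+\delta}$ is at distance less than $r+\delta$ from the center of a ball of radius $r$ contained in $B_\rho$. Hence $Q^+(\one_{B_\rho},\one_{B_\rho})\ge c\one_{B_{\rho+\delta}}$. After a bounded number of iterations the ball covers a period.
\end{proof}

\subsection{Convergence to equilibrium}
We now combine the lower bound with a linear estimate on $\log f$, in the spirit of Desvillettes \cite{De}.

\begin{proposition}\label{p:relax}
If $H(f_0)\le H_0$, then $\|f(t)-1\|_1\le C(H_0)e^{-\lambda t}$.
\end{proposition}

\begin{proof}
Let $t\ge1$ and $\psi=\log f(t)$, which belongs to $L^2$ by Lemma~\ref{l:low}. Since $(F'-F)\log(F'/F)\ge\kappa^2\log^2(F'/F)$, Parseval's identity gives
\[
\mathcal D(f)\ge\frac{\kappa^2}4\sum_k|\hat\psi_k|^2\int|1-e^{ik\cdot y}|^2|1-e^{ik\cdot z}|^2\,d\mu\ge\kappa^2\lambda_*\|\psi-\hat\psi_0\|_2^2 .
\]
The function $x\mapsto\min(e^x,A)$ is $A$-Lipschitz. With \eqref{Hth}, this gives
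\[
\|f-1\|_1\le\iint|f(v)-f(v_*)|\,dv\,dv_*\le\frac{2(H_0+1)}{\log A}+\frac{2A}\kappa\Big(\frac{\mathcal D(f)}{\lambda_*}\Big)^{1/2}.
\]
For each $T$ there is $t\in[1,1+T]$ with $\mathcal D(f(t))\le H_0/T$. Choosing $A$ and then $T$ in terms of $H_0$, we get $\|f(t)-1\|_1\le\delta_0$, and Lemma~\ref{l:lin} applies.
\end{proof}

For infinite entropy we split the solution into a regular part and a decaying remainder. Decompositions of this kind are used in the whole space in \cite{Ab,MV}.

\begin{proposition}\label{p:L1}
If $b$ is bounded and $\inf K>0$, then $\|f(t)-1\|_1\le C(f_0)e^{-\lambda t}$ for every density $f_0$.
\end{proposition}

\begin{proof}
Choose $A$ with $\|(f_0-A)_+\|_1\le\frac12$. Monotone iteration gives a solution $0\le h\le f$ of
\[
\partial_th=Q^+(h,h)-h\,K*f,\qquad h(0)=(f_0-A)_+ .
\]
Let $g=f-h$. Then $\frac d{dt}\int h=-\int h\,K*g$, so $\int g\ge\frac12$ and $\|h(t)\|_1\le e^{-ct}$. Moreover $\partial_tg=Q^+(g,f+h)-g\,K*f$, so $\|g(t)\|_{3/2}\le Ae^{Ct}$ by Lemma~\ref{l:Lp}.

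The densities $g_n=g(n)+\int h(n)$ satisfy $\|g_n-f(n)\|_1\le2e^{-cn}$. Hence $F=g_{n+1}$ and $G=S_1g_n$ satisfy $\|F-G\|_1\le Ce^{-cn}$ and $\|F+G\|_{3/2}\le Ce^{Cn}$. For $0<\vartheta<\frac12$ we have $|1+\log x|\le C_\vartheta(x^{-1/2}+x^\vartheta)$. By H\"older's inequality,
\[
|H(F)-H(G)|\le C_\vartheta\Big(\|F-G\|_1^{1/2}+\|F-G\|_1^{1-2\vartheta}\|F+G\|_{3/2}^{3\vartheta}\Big).
\]
This is summable in $n$ if $\vartheta$ is small. Since $H(S_1g_n)\le H(g_n)$, the entropies $H(g_n)$ are bounded. Proposition~\ref{p:relax} gives $T$ such that $\|S_Tg_n-1\|_1\le\delta_0/2$ for all $n$. Thus $\|f(n+T)-1\|_1\le\delta_0$ for large $n$, and Lemma~\ref{l:lin} applies.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:gen}}
Let $u=f-1$. The two propositions and \eqref{convex} give $(ii)$ for $L^1$ and $X$. Since $\|u(t)\|_1$ is integrable in time, Lemmas~\ref{l:Lp} and~\ref{l:lin} and Gronwall's lemma show that
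\begin{equation}\label{linear}
\partial_tg=\cL g+\tilde Q(u,g),\quad\int g(0)=0\qquad\Longrightarrow\qquad\|g(t)\|_p\le Ce^{-\lambda t}\|g(0)\|_p .
\end{equation}
Taking $g=u$ gives $(ii)$ for $L^p$. The same argument with $\|Q(u,u)\|_{H^s}\le C\|u\|_2\|u\|_{H^s}$ gives it for $H^s$.

For $(iii)$, given $\delta$, choose $T$ such that $\|u(t)\|_E\le\min(\delta,\delta')/2$ for $t\ge T$. Apply $(i)$ on $[0,T]$ and (S) afterwards. For small $\var$ this gives $\|f_\var(t)-f(t)\|_E\le2\delta$ for all $t$.

Under (Q) we have $\|P_\var(f(t))\|_E\le Ce^{-2\lambda t}$, so $\eta_\var\to0$ by dominated convergence. The difference $g=f_\var-f$ solves
\[
\partial_tg=\cL g+Q(2u+g,g)+\big(P_\var(f_\var)-P_\var(f)\big)+P_\var(f),
\]
where all terms have mean zero. As long as $Z(t)=e^{\lambda t}\|g(t)\|_E\le1$, Lemma~\ref{l:lin} gives
\[
Z(t)\le C_0\eta_\var+C\int_0^te^{-\lambda s}Z(s)\,ds,\qquad\text{hence}\qquad Z(t)\le C_0e^{C/\lambda}\eta_\var .
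\]
Taking $\eta_*=(2C_0e^{C/\lambda})^{-1}$ proves $(iv)$. \qed

\section{Application to spectral methods}\label{s6}

The classical and the fast spectral methods are the systems of ordinary differential equations
\begin{equation}\label{scheme}
\partial_tf_N=\cP_NQ(f_N,f_N),\qquad f_N(0)=\cP_Nf_0 .
\end{equation}

\begin{theorem}\label{th:ent}
Assume \eqref{bv}, and consider either truncation with any $R>0$. For each $H_0$ there are $N_0$, $C$ and $C'$ such that, for every density with $H(f_0)\le H_0$ and every $N\ge N_0$:
\begin{itemize}
\item[$(i)$] the solution of \eqref{scheme} is global, and $\|f_N(t)-1\|_X\le Ce^{-\lambda t}$;
\item[$(ii)$] for all $t\ge0$,
\[
\|f_N(t)-f(t)\|_X\le C\Big(\|(f_0-N^\alpha)_+\|_1+N^{-\alpha/2}\Big)e^{-\lambda t}\le\frac{C'}{\log N}\,e^{-\lambda t};
\]
\item[$(iii)$] $f_N(t)$ is everywhere positive for $t\ge C\log N$.
\end{itemize}
For an arbitrary density, $f_N\to f$ in $C([0,T];X)$ for each $T$. If $\inf K>0$, then $(i)$, $(iii)$ and the first inequality in $(ii)$ hold for an arbitrary density, with $N_0$ and $C$ depending on $f_0$.
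\end{theorem}

For more regular data the convergence is strong, and \eqref{bv} is not needed.

\begin{theorem}\label{th:reg}
Let $b$ satisfy only \eqref{cutoff}, and consider either truncation with any $R>0$. Let $f_0$ be a density in $E=L^p$, $1<p<\infty$, or in $E=H^s$, $s\ge0$. Then $f_N$ is global for large $N$, and
\[
\sup_{t\ge0}e^{\lambda t}\|f_N(t)-f(t)\|_E\longrightarrow0 .
\]
If $f_0\in H^s$ and $0\le r<s$, then $\|f_N(t)-f(t)\|_{H^r}\le CN^{r-s}e^{-\lambda t}$ for $N\ge N_0$, where $N_0$ and $C$ depend on $f_0$ only through $\|f_0\|_{H^s}$.
\end{theorem}

When $s>d/2$, Sobolev embedding shows that the negative part of $f_N$ is uniformly small, and that $f_N>0$ after a time independent of $N$. This extends the conclusions of \cite[Theorem~6.1]{FM} to every $R$.

\subsection{Proofs}
For $g=1+u\in\PP_N$ we have $\cL u\in\PP_N$. Hence
\[
\cP_NQ(g,g)=Q(g,g)+P_N(g),\qquad P_N(g):=-(\mathrm{Id}-\cP_N)\,Q(g-1,g-1).
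\]
The projections are uniformly bounded on $X$ by Theorem~\ref{th:X}, on $L^p$ for $1<p<\infty$ by M.~Riesz's theorem, and on $H^s$. They therefore converge strongly to the identity. In each of these spaces $(P_N)$ is a balanced perturbation satisfying (Q), with $\var=1/N$. By uniqueness, the solutions of \eqref{pert} and \eqref{scheme} coincide. So Theorem~\ref{th:gen} applies, with $u=f-1$ and
\[
\eta_N=\|(\mathrm{Id}-\cP_N)u(0)\|_E+\int_0^\infty e^{\lambda t}\|(\mathrm{Id}-\cP_N)Q(u,u)\|_E\,dt .
\]

\begin{proof}[Proof of Theorem~\ref{th:reg}]
The first assertion is Theorem~\ref{th:gen} $(iv)$. If $f_0\in H^s$, then $\|Q(u,u)\|_{H^s}\le Ce^{-2\lambda t}$. Hence $\eta_N\le CN^{r-s}$ for $E=H^r$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ent}]
Take $E=X$. The assertion on bounded time intervals is Theorem~\ref{th:gen} $(i)$. For the others, write $u=u_1+u_2$, where $u_1$ and $u_2$ solve the linear equation in \eqref{linear}. Their initial values are $(f_0-N^\alpha)_+$ and $\min(f_0,N^\alpha)$, each minus its mean. Then
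\[
\|u_1(t)\|_1\le Ce^{-\lambda t}\|(f_0-N^\alpha)_+\|_1,\qquad\|u_2(t)\|_2\le Ce^{-\lambda t}N^{\alpha/2}.
\]
Since $Q(u,u)=\tilde Q(u,u_1)+\tilde Q(u,u_2)$, Theorem~\ref{th:X} and Lemma~\ref{l:Lp} give
\[
\|(\mathrm{Id}-\cP_N)Q(u,u)\|_X\le C\|u\|_1\big(\|u_1\|_1+N^{-\alpha}\|u_2\|_2\big).
\]
The same splitting applies to $u(0)$. Thus
\[
\eta_N\le C\big(\|(f_0-N^\alpha)_+\|_1+N^{-\alpha/2}\big).
\]
This tends to zero, and by \eqref{Hth} it is at most $C(H_0)/\log N$ if $H(f_0)\le H_0$. Theorem~\ref{th:gen} gives $(i)$ and $(ii)$. Finally $\|e^{ik\cdot v}\|_Y\le CN$ for the modes of $\PP_N$, so $\|f_N-1\|_\infty\le CN^{d+1}e^{-\lambda t}$, which gives $(iii)$.
\end{proof}

\subsection{Optimality}
The rate in Theorem~\ref{th:ent} $(i)$ cannot exceed $\lambda_*$. Indeed $Q(e^{ik\cdot v},e^{\pm ik\cdot v})=0$, so $1+e^{-a_kt}\cos(k\cdot v)$ solves \eqref{scheme} for large $N$.

The order $1/\log N$ cannot be improved. Given $H_0>0$, let $U$ be a cube of side $N^{-2}$, and let
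\[
f_0=1-\vartheta+\vartheta\,\one_U/|U|,\qquad\vartheta=c/\log N ,
\]
where $|U|$ is the normalized measure. By convexity, $H(f_0)\le\vartheta\log(1/|U|)\le H_0$ if $c$ is small. Since $|\cP_Nf_0|\le(2N+1)^d$, we have $\int_U(f_0-\cP_Nf_0)\ge\vartheta-CN^{-d}$. In this example $\cP_N(\one_U/|U|)$ differs from a Dirichlet kernel by $o(1)$ in $L^1$, so $\|\cP_Nf_0\|_1\ge c'(\log N)^{d-1}$. Thus $X$ cannot be replaced by $L^1$.

Finally, some control on the concentration of $f_0$ is necessary for the classical method, even if the error is measured against a single smooth function.

\begin{proposition}\label{p:gibbs}
Let $B=|q|^\gamma$, $\gamma\ge0$, and consider the classical truncation with $R<L$. There are $t_0,c>0$ and a smooth function $\phi\ge0$ with the following property. For every large $N$ there is a smooth positive density $f_0$ such that $f_N$ exists on $[0,t_0]$ and $\int f_N(t_0)\,\phi\le-c$.
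\end{proposition}

\begin{proof}
We use the notation of the proof of Lemma~\ref{l:proj}. By continuous dependence for \eqref{scheme}, it suffices to treat the measure $f_0$ with masses $\frac12$ at $0$ and at $(R+h_0)e_1$. Then $F_N=\cP_Nf_0=\cP_NVf_0$ is bounded in $X$. By Theorem~\ref{th:X}, the solution exists on an interval independent of $N$, and uniformly in $N$
\begin{equation}\label{taylor}
f_N(t)=F_N+t\,\cP_NQ(F_N,F_N)+O(t^2)\qquad\text{in }X .
\end{equation}
Choose $\phi\ge0$ vanishing near $0$ and $Re_1$, and positive somewhere on the sphere with diameter $[0,Re_1]$. Then $\cP_N\phi\to\phi$ in $C^1$, hence in $Y$, and $\int F_N\phi\to0$. By \eqref{taylor} with a small fixed $t=t_0$, it is enough to show that $\int Q(F_N,F_N)\phi$ has a negative limit.

For $n\ge2$ and large $N$, let $F_{N,n}=D_{\le nh_0}*_1\cdots D_{\le nh_0}*_dVf_0$. Replace the factors $D$ by $D_{\le nh_0}$ one at a time. The boundedness of $D*_j$ on $\mathbb V$ for the norm of $Y$, the bound \eqref{tail}, and $\|D_{\le nh_0}\|_{L^1}\le C\log n$ give by duality
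\begin{equation}\label{loc}
\|F_N-F_{N,n}\|_X\le Cn^{-\beta}(\log n)^{d-1}.
\end{equation}
By \eqref{Psi}, $\int Q(F,F)\phi=\iint F(v)F(v_*)\Theta$, where $\Theta=\Psi_\phi-\phi(v)\Psi_1$ is bounded. It vanishes near $(0,0)$ and $(Re_1,Re_1)$. Near $(0,Re_1)$ and $(Re_1,0)$ it is $\one_{|v-v_*|\le R}$ times a continuous function, which takes the same value $c_0>0$ at both points.

After dilation by $M$ around either atom, the kernel defining $F_{N,n}$ converges in $L^1(\R^d)$ to $\prod_jk_n(x_j)$, where
\[
k_n=\check\chi*(k\one_{|x|\le\pi n}),\qquad k(x)=\frac{\sin x}{\pi x},
\]
and $\check\chi$ is the inverse Fourier transform of $\chi$. For $v=x/M$ and $v_*=(R+h_0)e_1+x'/M$, the condition $|v-v_*|\le R$ becomes $x_1-x_1'\ge\pi$ in the limit. Therefore
\[
\lim_{N\to\infty}\int Q(F_{N,n},F_{N,n})\phi=\frac{c_0}2\Big(\int_\R k_n\Big)^{2d-2}\int_\pi^\infty k_n*k_n .
\]
Since $k_n$ is even, the last integral is $\frac12(\int k_n)^2-\int_0^\pi k_n*k_n$. As $n\to\infty$, we have $\int k_n\to1$ and $k_n\to k$ in $L^2$, so $k_n*k_n\to k*k=k$ uniformly. By \eqref{loc} and Theorem~\ref{th:X} the two limits may be exchanged, and
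\[
\lim_{N\to\infty}\int Q(F_N,F_N)\phi=\frac{c_0}2\Big(\frac12-\int_0^\pi\frac{\sin x}{\pi x}\,dx\Big).
\]
The bracket is the Gibbs undershoot $-0.089\ldots$, which is negative.
\end{proof}

\end{document}
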